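\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\red}{\operatorname{red}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}

\title{Enrichment over posets and the localizations of ordered monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barwick and Kan proved that every $\infty$--category is a localization of a poset. Arakawa proved that every monoidal $\infty$--category is a localization of a monoidal category, and asked whether monoidal posets suffice. We show that they do not. The obstruction comes from the interchange of a product with a composition, which forces the component of the unit in any ordered monoid to be contractible. Passing from monoids to enriched categories, we show that for spaces this is the only obstruction: an $\infty$--category is presented by a category enriched over posets if and only if its core is a $1$--type. We also show that a $k$--fold monoidal poset with $k\ge2$ has homotopically discrete group completion, and that Arakawa's question has a positive answer once the strict unit is given up.

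\medskip\noindent
\textbf{AMS Classification}\quad 18D20, 18N55; 06F05, 55P48

\noindent
\textbf{Keywords}\quad Enriched categories, ordered monoids, localization, iterated monoidal categories, loop spaces
\end{abstract}

\section{Introduction}

Homotopy coherent structures can often be presented by very rigid ones. Every homotopy type is the nerve of a poset, and Barwick and Kan \cite{BK} proved that every $\infty$--category is a localization of a poset. Products can be accommodated if posets are replaced by categories. The $k$--fold monoidal categories of Balteanu, Fiedorowicz, Schw\"anzl and Vogt \cite{BFSV} give all $k$--fold loop spaces after group completion \cite{FSV}, and Arakawa \cite{Ar} proved that every monoidal $\infty$--category is a localization of a monoidal category. In the introduction to \cite{Ar} he asks whether the two kinds of rigidity can be had together: \emph{is every monoidal $\infty$--category a localization of a relative monoidal poset?} He notes that the symmetric analogue fails, since a symmetric monoidal poset is strictly commutative. That reason is not available in the monoidal case.

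Our approach has a parallel in work of Forcey \cite{Fo}. He showed that an interchange law, invertible or not, lets a product pass through the composition of an enriched category. Enrichment then exchanges one product for a composition, as delooping does. Our two main steps resemble this exchange, though no theorem of \cite{Fo} is needed as input. First we pass the product of a poset through the composition of a zigzag. This turns a long loop into a pair of parallel arrows, and in a poset these are equal. Then, to see that nothing else goes wrong, we trade the product for a composition and work with categories enriched over posets, where we are free to add objects.

The answer to Arakawa's question is no. The circle, the rational vector spaces, the $\infty$--category of spaces and the $\infty$--category of spectra are all counterexamples (Corollary \ref{cor:no}). The main result, Theorem \ref{thm:main}, says exactly which $\infty$--categories are presented by categories enriched over posets. It follows that a monoidal $\infty$--groupoid is a localization of a monoidal poset precisely when the component of its unit is contractible (Corollary \ref{cor:main}). Theorem \ref{thm:unit} locates the failure in general: every monoidal $\infty$--category is a localization of an ordered \emph{semigroup}.

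Several ingredients have precedents. For finite posets, contractibility of the unit component goes back to Stong's work on finite $H$--spaces \cite{St}, whose method depends on finiteness. The use of interchange descends from Eckmann and Hilton \cite{EH}. Representing homotopy classes by grids is standard; see for instance \cite{LT}. The words in Section 4 are the necklaces of Dugger and Spivak \cite{DS}, and our treatment of their invertible factors is borrowed from the theory of special monoids of Adian and Zhang \cite{Ad,Zh}. Nanda \cite{Na} has used localizations of categories enriched over posets in discrete Morse theory. That weak units can be more flexible than strict ones is a theme of \cite{Ko}.

Section 2 reviews what we need. Section 3 finds the obstruction, for one product and for several. Section 4 proves the main result and Section 5 treats semigroups. These last two sections are independent of each other. Section 6 lists what remains open.

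\section{Review of localization and enrichment over posets}

Spaces are compactly generated, and $|P|$ is the realization of the nerve of $P$. Large categories are regarded as small in a larger universe.

\begin{definition}
A \emph{monoidal poset}, or \emph{ordered monoid}, is a poset $P$ with a monotone associative product and a unit $1$. It is \emph{relative} if it is given a class $W$ of inequalities that contains the equalities and is closed under composition and products. Omitting the unit gives a (relative) \emph{ordered semigroup}.
\end{definition}

Isomorphisms in a poset are identities, so every monoidal structure on a poset is of this strict kind. The localization $P[W^{-1}]$ is a monoidal $\infty$--category \cite[Proposition 4.1.7.4]{HA}. Its homotopy category is the ordinary localization, a strict monoidal category with the same objects as $P$. If $P[W^{-1}]$ is an $\infty$--groupoid, then inverting the remaining arrows changes nothing, so it is the topological monoid $|P|$.

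\begin{definition}
A category $\cP$ \emph{enriched over posets} has a poset $\cP(x,y)$ for each pair of objects and a monotone composition. Realizing the hom--posets gives a topological category $|\cP|$. We say that $\cP$ \emph{presents} the $\infty$--category modelled by $|\cP|$.
\end{definition}

We use the following results.

\begin{enumerate}
\item[(R1)] Every $\infty$--category is equivalent to $Q[W^{-1}]$ for a poset $Q$ and a class $W$ of its arrows \cite[Theorem 6.1]{BK}.

\item[(R2)] Every monoidal $\infty$--category is equivalent to $\cM[W^{-1}]$ for a monoidal category $\cM$ and a subcategory $W$ that contains the isomorphisms and is closed under the product \cite{Ar}. By Mac Lane's theorem $\cM$ can be taken strict.

\item[(R3)] The \emph{classification diagram} of a relative category $(Q,W)$ is the simplicial space whose $n$th term is the nerve of the category of functors $[n]\to Q$ and natural transformations with components in $W$. A relative functor inducing a levelwise equivalence of classification diagrams induces an equivalence of localizations \cite{BK,MG}.

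\item[(R4)] The rigidification $\mathfrak C$ is a left Quillen equivalence from the Joyal model structure to simplicial categories \cite[Theorem 2.2.5.1]{HTT}. The topological category $|\mathfrak CY|$ is built from the vertices of $Y$ by freely attaching one cube $[0,1]^{n-1}$ of morphisms for each nondegenerate $n$--simplex with $n\ge1$; see also \cite{DS}. The cube has one coordinate for each interior vertex of the simplex. Setting that coordinate to $0$ omits the vertex, and setting it to $1$ cuts the simplex there into two composable pieces.

\item[(R5)] For a homotopy commutative topological monoid $M$ that is the realization of a simplicial monoid, $H_*(\Omega BM)\cong H_*(M)[(\pi_0M)^{-1}]$ \cite{MS}.
\end{enumerate}

\section{$k$--fold monoidal posets}

For posets, the definition of \cite{BFSV,Fo} reduces to the following.

\begin{definition}
A \emph{$k$--fold monoidal poset} is a poset with $k$ monotone associative products $\otimes_1,\dots,\otimes_k$ and a common unit $1$, such that for $i<j$
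\[
(a\otimes_jb)\otimes_i(c\otimes_jd)\le(a\otimes_ic)\otimes_j(b\otimes_id).
\]
\end{definition}

Substituting units gives
\begin{equation}\label{eq:EH}
a\otimes_1b\le a\otimes_2b,\qquad a\otimes_1b\le b\otimes_2a.
\end{equation}
When there is only one product we often write it by juxtaposition.

\begin{theorem}\label{thm:obs}
Let $P$ be a $k$--fold monoidal poset.
\begin{enumerate}
\item[(a)] If $k\ge1$, the component of $1$ in $|P|$ is contractible.
\item[(b)] If $k\ge2$, every component of the group completion $\Omega B|P|$, formed with $\otimes_1$, is contractible.
\end{enumerate}
\end{theorem}

Part (b) fails for $k=1$, since every connected homotopy type is the classifying space of a discrete monoid \cite{McD}. For $k\ge2$ it says that the only $k$--fold loop spaces obtained from posets are the discrete abelian groups, all of which do occur.

\begin{example}
Consider a loop $1\le x_1\ge y\le x_2\ge1$ in an ordered monoid. Multiplying its two ascending steps gives $1y\le x_1x_2$. Multiplying its two descending steps gives $y1\le x_1x_2$. By interchange these two arrows differ by a translate of the loop. But they are the same arrow, so the loop is trivial.
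\end{example}

The first lemma does this for zigzags of any length.

\begin{lemma}\label{lem:slide}
Let $(P,W)$ be a relative monoidal poset with ordinary localization $L$.
\begin{enumerate}
\item[(a)] Every $f:1\to1$ in $L$ satisfies $f^m=f^{m-1}$ for some $m\ge1$. In particular $1$ has no nontrivial automorphism.
\item[(b)] For every $f:1\to y$ in $L$ there are $p:1\to u$ and $p':1\to u'$ with
\[
p\otimes f\otimes1_y\otimes p'=p\otimes1_y\otimes f\otimes p'.
\]
\item[(c)] Suppose that $P$ is $2$--fold monoidal and $W$ contains every arrow. For every $f:x\to x$ in $L$ there is a $\otimes_2$--power $z$ of $x$ such that $1_z\otimes_2f$ is an identity.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case write $f=f_m\circ\dots\circ f_1$ with $f_i=b_i^{-1}a_i:y_{i-1}\to y_i$. Here $a_i$ is an inequality $y_{i-1}\le x_i$, and $b_i$ is an inequality $y_i\le x_i$ in $W$. Put $p_i=f_i\circ\dots\circ f_1$ and $q_i=f_m\circ\dots\circ f_{i+1}$, so that $p_0$ and $q_m$ are identities.

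(a) Since $y_0=y_m=1$, both $a_1\otimes\dots\otimes a_m$ and $b_1\otimes\dots\otimes b_m$ are the inequality $y_1\cdots y_{m-1}\le x_1\cdots x_m$. By interchange, $f_1\otimes\dots\otimes f_m$ is the identity of $y_1\cdots y_{m-1}$. Precompose this equation with $p_0\otimes\dots\otimes p_{m-1}$ and postcompose with $q_1\otimes\dots\otimes q_m$. The result is
\[
\bigotimes_{i=1}^m q_if_ip_{i-1}=\bigotimes_{i=1}^{m-1}q_ip_i .
\]
Every factor is $f$. On endomorphisms of the unit the product agrees with composition, so $f^m=f^{m-1}$.

(b) Put $u=y_1\cdots y_{m-1}$ and $w=x_1\cdots x_m$, and let $u'$ and $w'$ be the same products in reverse order. We have inequalities $a:u\le w$ and $a':u'\le w'$, and inequalities $b:uy\le w$ and $b':yu'\le w'$ in $W$. Both $a\otimes b'$ and $b\otimes a'$ are the inequality $uyu'\le ww'$. Composing with $(b\otimes b')^{-1}$ gives
\[
(f_1\otimes\dots\otimes f_m)\otimes1_{yu'}=1_{uy}\otimes(f_m\otimes\dots\otimes f_1).
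\]
Now precompose with $p\otimes1_y\otimes p'$, where $p=p_1\otimes\dots\otimes p_{m-1}$ and $p'$ is the reverse product.

(c) Both products extend to the groupoid $L$. By \eqref{eq:EH} there are inequalities
\begin{align*}
\lambda&:c_0\otimes_1\dots\otimes_1c_{m-1}\le c_0\otimes_2\dots\otimes_2c_{m-1},\\
\rho&:c_0\otimes_1\dots\otimes_1c_{m-1}\le c_1\otimes_2\dots\otimes_2c_{m-1}\otimes_2c_0,
\end{align*}
and they define natural transformations on $L^m$. Evaluate them at $(y_0,\dots,y_{m-1})$, recalling that $y_m=y_0=x$. Then $(a_1\otimes_2\dots\otimes_2a_m)\lambda$ and $(b_1\otimes_2\dots\otimes_2b_m)\rho$ are parallel arrows of $P$. Hence $(f_1\otimes_2\dots\otimes_2f_m)\lambda=\rho$. Precomposing with $p_0\otimes_1\dots\otimes_1p_{m-1}$ and using naturality, we get
\[
(p_1\otimes_2\dots\otimes_2p_{m-1}\otimes_2f)\,\lambda=(p_1\otimes_2\dots\otimes_2p_{m-1}\otimes_21_x)\,\rho ,
\]
where $\lambda$ and $\rho$ are now evaluated at $(x,\dots,x)$. There they are parallel, hence equal. Cancelling them and the $p_i$ leaves $1_z\otimes_2f=1$, where $z$ is the $(m-1)$st power of $x$.
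\end{proof}

The second lemma reduces higher homotopy groups to loops in a poset of maps. Such a poset inherits all $k$ products pointwise.

\begin{lemma}\label{lem:grid}
Let $P$ be a poset, $x\in P$, and $\xi\in\pi_n(|P|,x)$ with $n\ge1$. There are a finite poset $E$ and a subset $\partial E$ with the following property. In the poset $R$ of monotone maps $E\to P$ that are constant on $\partial E$, there is a loop $\ell$ at the constant map $x$ such that, for each monotone $\theta:P\to P$, if $\theta_*\ell$ is trivial in $\pi_1|R|$ then $\theta_*\xi$ is trivial.
\end{lemma}

\begin{proof}
Represent $\xi$ by $f:[0,1]^n\to|P|$, constant at $x$ on the boundary. Choose a cubical grid so fine that, for each grid vertex $v$, all closed cubes containing $v$ are mapped into the open star of one vertex $p(v)$. On the boundary $p(v)=x$. For a cell $c$ of the grid, the open stars of the $p(v)$ with $v\in c$ meet. So these elements form a chain; let $g(c)$ be its maximum. This defines a monotone map $g:Z^n\to P$, where $Z$ is the face poset of the subdivided interval. Identify $|Z^n|$ with $[0,1]^n$. Each point $|g|(t)$ lies in the smallest simplex containing $f(t)$, so $|g|$ is linearly homotopic to $f$ relative to the boundary.

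Let $E=Z^{n-1}$ and let $\partial E$ be its boundary. Then $g$ is a monotone map $Z\to R$, which defines $\ell$. If $n=1$ then $R=P$ and we are done. Otherwise evaluation maps $|R|$ to the space $A$ of free maps $S^{n-1}\to|P|$. It carries $\theta_*\ell$ to the image of $\theta_*\xi$ under
\[
\pi_n(|P|,\theta x)=\pi_1\big(\Omega^{n-1}_{\theta x}|P|\big)\longrightarrow\pi_1A .
\]
This homomorphism is injective, because the evaluation fibration $A\to|P|$ has a section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
(a) Apply Lemma \ref{lem:grid} to $\xi\in\pi_n(|P|,1)$. The loop $\ell$ is an automorphism of the unit in the fundamental groupoid of the ordered monoid $R$. It is trivial by Lemma \ref{lem:slide}(a), and so is $\xi$.

(b) Given $\xi\in\pi_n(|P|,x)$, apply Lemma \ref{lem:slide}(c) to $\ell$ in $R$. A power of a constant map is constant, so by Lemma \ref{lem:grid} there is $z\in P$ such that $z\otimes_2-$ kills $\xi$. By \eqref{eq:EH} this map is homotopic to $z\otimes_1-$, and $\otimes_1$ is homotopy commutative.

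We claim that every map $f:K\to|P|$ from a finite connected complex becomes null--homotopic after left multiplication by some element. Suppose that a translate of $f$ is null on the $(n-1)$--skeleton. On the $n$--skeleton it then factors, up to homotopy, through a finite wedge of $n$--spheres. Further translations kill these spheres one at a time, and the claim follows by induction.

Hence $H_n(|P|)[(\pi_0|P|)^{-1}]=0$ for $n>0$. By (R5) the components of $\Omega B|P|$ are acyclic. Each is equivalent to a connected $H$--space, so each is contractible.
\end{proof}

\begin{corollary}\label{cor:no}
None of the following is a localization of a relative monoidal poset:
\begin{enumerate}
\item[(a)] the loop space $\Omega X$ of a connected space $X$ that is not aspherical, for example the circle;
\item[(b)] rational vector spaces with the tensor product, or spectra with the smash product;
\item[(c)] sets or spaces with the cartesian product.
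\end{enumerate}
\end{corollary}

\begin{proof}
Case (a) is Theorem \ref{thm:obs}(a). In case (b) the unit has the nontrivial automorphism $-1$, contrary to Lemma \ref{lem:slide}(a). In case (c) let $y$ have two points, one of which is $f$. The two maps in Lemma \ref{lem:slide}(b) send the other point into different components.
\end{proof}

\section{Categories enriched over posets}

\begin{theorem}\label{thm:main}
For an $\infty$--category $\cC$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\cC$ is presented by a category enriched over posets.
\item[(b)] For each object $x$, the component of the identity in $\operatorname{Map}(x,x)$ is contractible. Equivalently, the core of $\cC$ is a $1$--type.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
A monoidal $\infty$--groupoid $M$ is a localization of a relative monoidal poset if and only if the component of its unit is contractible.
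\end{corollary}

\begin{proof}
Necessity is Theorem \ref{thm:obs}(a). Conversely, apply Theorem \ref{thm:main} to the $\infty$--category with one object and endomorphisms $M$. For any object $x$ of the resulting $\cP$, the ordered monoid $\cP(x,x)$ has realization equivalent to $M$ as a monoid.
\end{proof}

\begin{example}
The space $\coprod_nB\Sigma_n$ is the realization of an ordered monoid. Its group completion is not discrete, so by Theorem \ref{thm:obs}(b) that ordered monoid admits no second product.
\end{example}

\begin{example}
We will construct $\cP$ by writing morphisms as words and collapsing every invertible subword to its value. Invertible subwords need not be made of invertible letters. Invert $0<2$ in the poset $0<1<2$, and call the inverse $g$. Write $a$ for $0<1$ and $b$ for $1<2$, and compose from left to right. Neither $a$ nor $b$ is invertible, but $ab$ is. So the idempotent $bga$ cannot be shortened, while its square collapses to $bga$. The work in the proof is to show that collapses of this kind never let a letter slide from one position to another.
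\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $\cP(x,x)$ is an ordered monoid, so (a) implies (b) by Theorem \ref{thm:obs}(a). Assume (b). Throughout the proof, composites are written from left to right.

\medskip\noindent\emph{Step 1: words.}
By (R1), write $\cC\simeq Q[W^{-1}]$ with $Q$ a poset. Form $Y$ from the nerve of $Q$ by gluing a copy of the nerve of the free isomorphism along each nonidentity arrow of $W$. Then $F=|\mathfrak CY|$ models $\cC$. Put $H=\pi_0F$. For an isomorphism $g$ of $H$, let $K_g$ be the corresponding component of a hom--space of $F$. By (b), every $K_g$ is contractible.

Call the nondegenerate simplices of $Y$ of positive dimension \emph{letters}. By (R4), $F(x,y)$ is a CW complex whose cells are the composable \emph{words} in the letters from $x$ to $y$. The empty word is the identity, and composition concatenates cells. Dimensions below are dimensions of cells. A word $w$ has a \emph{value} $[w]$ in $H$. Its \emph{faces} are the cells of the smallest subcomplex containing it. They have the same value as $w$, and the faces of a concatenation are the concatenations of faces.

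A letter with noninvertible value is a chain $q_0<\dots<q_n$ in $Q$. Its faces are obtained by omitting some interior vertices and cutting at others.

\medskip\noindent\emph{Step 2: reduction.}
A \emph{reduced expression} is a composable sequence
\[
u=(g_0,\sigma_1,g_1,\dots,\sigma_m,g_m),\qquad m\ge0,
\]
of isomorphisms $g_i$ of $H$ and letters $\sigma_i$, in which no product $[\sigma_i]g_i\cdots[\sigma_j]$ with $i\le j$ is invertible. A word has \emph{reduction} $u$ if it can be written as
\begin{equation}\label{eq:parse}
k_0\sigma_1k_1\cdots\sigma_mk_m\quad\text{with words $k_i$ such that }[k_i]=g_i .
\end{equation}
We call the $k_i$ its \emph{gaps}. Every reduced expression is the reduction of some word.

Each word has exactly one factorization \eqref{eq:parse}. To see this, recall that in any category, if $ab$ and $bc$ are invertible then so are $a$, $b$ and $c$. Thus the union of two overlapping or adjacent subwords with invertible values has invertible value. Call an occurrence of a letter \emph{hidden} if it lies in a subword with invertible value, and \emph{visible} otherwise. Each maximal run of hidden letters has invertible value, so the visible letters give a factorization \eqref{eq:parse}. Conversely, in any such factorization the letters of the gaps are hidden. If some $\sigma_i$ were hidden, we could enlarge the subword hiding it by the gaps at its two ends, and this would contradict reducedness. So the $\sigma_i$ are exactly the visible letters.

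Write $\red w$ for the reduction of $w$. A subword with invertible value, even an empty one, lies within a gap. Therefore
\begin{equation}\label{eq:replace}
\red(wkw')=\red(wk'w')\quad\text{whenever $[k]=[k']$ is invertible.}
\end{equation}

\medskip\noindent\emph{Step 3: the enriched category.}
Let $\cP$ have the objects of $F$, and let $\cP(x,y)$ be the set of reduced expressions from $x$ to $y$. By \eqref{eq:replace}, the rule $\red(w)\red(w')=\red(ww')$ is well defined. It makes $\cP$ a category.

Put $v\le u$ if $v$ is the reduction of a face of a word $w$ with reduction $u$. The faces of \eqref{eq:parse} are the words $k_0'\sigma_1'\cdots\sigma_m'k_m'$, with $k_i'$ a face of $k_i$ and $\sigma_i'$ a face of $\sigma_i$. By \eqref{eq:replace}, their reductions depend only on the $g_i$ and the $\sigma_i'$. So the set $\dn u$ of all $v\le u$ is finite and can be computed from any one choice of $w$. It follows that $\le$ is transitive and that composition is monotone. If some $\sigma_i'\ne\sigma_i$, the total dimension of the visible letters drops. Hence $\le$ is a partial order.

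Let $F_u\subset F(x,y)$ be the union of the cells $w$ with $\red w\le u$. It is a subcomplex. Steps 4 and 5 show that it is contractible.

\medskip\noindent\emph{Step 4: letters cannot slide.}
Fix $u=(g_0,\sigma_1,\dots,\sigma_m,g_m)$ and choose a $0$--cell $\kappa_i$ in each $K_{g_i}$. Let $\square$ be the product of the cubes of the $\sigma_i$. Composition with the $\kappa_i$ gives a map $\iota:\square\to F_u$. It sends each cell $\alpha$ of $\square$ onto a face $w_\alpha$ of $\kappa_0\sigma_1\cdots\sigma_m\kappa_m$, and every face arises in this way.

Lay $u$ out along \emph{positions} $0,\dots,N$, with one step for each $g_i$ and $n$ steps for a chain $\sigma_i$ with $n+1$ vertices. For $a\le b$, let $h(a,b)$ be the composite in $H$ from position $a$ to position $b$. A visible letter of $w_\alpha$ is a subchain of some $\sigma_i$, and so occupies a definite set of positions.

\smallskip
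\emph{Claim. If $\red w_\alpha=\red w_\beta$, then corresponding visible letters occupy the same positions.}
\smallskip

Let the common reduction be $(g_0',\tau_1,\dots,\tau_r,g_r')$. Let $\tau_l$ run from $s_l$ to $t_l$ in $w_\alpha$, and from $s_l'$ to $t_l'$ in $w_\beta$. Put $t_0=t_0'=0$ and $s_{r+1}=s_{r+1}'=N$. Suppose that the intervals $[s_l,t_l]$ and $[s_l',t_l']$ share a step. Then both occurrences of $\tau_l$ lie in the same $\sigma_i$. Since the vertices of $\sigma_i$ are distinct, they occupy the same positions.

If the claim fails, let $i,\dots,j$ be a maximal run of indices $l$ for which the positions differ. Put $a=t_{i-1}=t_{i-1}'$ and $b=s_{j+1}=s_{j+1}'$. For $i\le l\le j$ we have
\begin{equation}\label{eq:prefix}
h(a,s_l)=h(a,s_l'),\qquad h(a,t_l)=h(a,t_l'),
\end{equation}
because each side can be read off from the common reduction.

The positions $c\in[a,b]$ for which $h(a,c)$ is a split monomorphism form an initial segment $[a,e]$. Suppose that $e<b$. The step $[e,e+1]$ cannot lie in a gap $[t_{l-1},s_l]$ of $w_\alpha$: the gap has invertible value, so $t_{l-1}\le e$ implies $s_l\le e$. Hence $s_l\le e<t_l$ for some $l$ with $i\le l\le j$. By \eqref{eq:prefix} also $s_l'\le e<t_l'$. The two intervals share a step, contrary to the choice of the run.

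So $h(a,b)$ is a split monomorphism. The same argument, read from the right, shows that it is a split epimorphism. Thus
\[
h(a,b)=g_{i-1}'[\tau_i]\cdots[\tau_j]g_j'
\]
is invertible. This contradicts reducedness and proves the claim.

\medskip\noindent\emph{Step 5: $F_u$ is contractible.}
For $v=(g_0',\tau_1,\dots,\tau_r,g_r')\le u$, let $B_v$ be the product of the cubes of the $\tau_l$, and put $A_v'=\prod_lK_{g_l'}$. By Step 2, the cells of $F$ with reduction $v$ are exactly the cells of $A_v'\times\operatorname{int}B_v$, each occurring once.

By Step 4, a cell $\alpha$ of $\square$ with $\red w_\alpha=v$ has the $\tau_l$ in positions determined by $v$. Conversely, any cell with the $\tau_l$ in those positions has reduction $v$, since its gaps have the values $g_l'$. So these cells make up $A_v\times\operatorname{int}B_v$, where $A_v$ is the closed cube on the coordinates strictly inside the gaps. On $A_v\times B_v$, the map $\iota$ is induced by a map $A_v\to A_v'$ and the identity of $B_v$.

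List the finite poset $\dn u$ in an order extending $\le$. Following this list, $\square$ is built by attaching $A_v\times B_v$ along $A_v\times\partial B_v$. Likewise $F_u$ is built by attaching $A_v'\times B_v$ along $A_v'\times\partial B_v$. The map $\iota$ respects these attachments, and both $A_v$ and $A_v'$ are contractible. By induction and the gluing lemma, $\iota:\square\to F_u$ is a homotopy equivalence.

\medskip\noindent\emph{Step 6: comparison.}
Let $T(x,y)\subset F(x,y)\times|\cP(x,y)|$ be the union of the cells
\[
w\times(u_0<\dots<u_n)\quad\text{with }\red w\le u_0 .
\]
This is a subcomplex. Since $\red$ preserves composition and composition in $\cP$ is monotone, $T$ is a topological category. The projections
\[
F\longleftarrow T\longrightarrow|\cP|
\]
are functors that are the identity on objects.

Over the open simplex $u_0<\dots<u_n$, the space $T(x,y)$ is the product of that simplex with $F_{u_0}$. Over the open cell $w$, it is the product of that cell with $|\{u:u\ge\red w\}|$. The first fibre is contractible by Step 5, and the second is a cone. Induction over skeleta, with the gluing lemma, shows that both projections are homotopy equivalences on hom--spaces. Hence $\cP$ presents $\cC$.
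\end{proof}

\section{Ordered semigroups}

\begin{theorem}\label{thm:unit}
Every monoidal $\infty$--category is equivalent, as a nonunital monoidal $\infty$--category, to the localization of a relative ordered semigroup.
\end{theorem}

The nonunital structure determines the unit up to contractible choice \cite[Section 5.4.3]{HA}. So the theorem loses no information. What it gives up is that the unit be represented by a strict unit of the poset.

\begin{proof}
By (R2) we may start from a strict monoidal relative category $(\cM,W)$. We construct an ordered semigroup $P$ and a functor $\varphi:P\to\cM$ that strictly preserves products.

\medskip\noindent\emph{Step 1: stages.}
A \emph{stage} consists of a set $\Sigma$ of letters, a partial order on the free semigroup $\Sigma^+$, and a product--preserving functor $\varphi:\Sigma^+\to\cM$. Writing $\dn w$ for the set of words below $w$, we require:
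\begin{enumerate}
\item[(i)] $\dn(s_1\cdots s_r)$ is the set of concatenations $v_1\cdots v_r$ with $v_i\in\dn s_i$;
\item[(ii)] for each letter $s$, no word in $\dn s$ is a proper prefix of another.
\end{enumerate}
By (ii), the factorization in (i) is unique. Hence concatenation is an order isomorphism $\prod_i\dn s_i\cong\dn(s_1\cdots s_r)$, and (ii) holds for all words.

\medskip\noindent\emph{Step 2: enlarging a stage.}
Consider all triples consisting of a functor $\sigma:[n]\to\cM$, a finite poset $K$ from a fixed set of representatives, and a monotone map $\kappa:K\times[n]\to\Sigma^+$ with $\varphi\kappa=\sigma\circ\mathrm{pr}_2$. Let $K^+$ be $K$ with a new top element $\infty$. For each triple, adjoin letters $d_z$ for $z\in K^+\times[n]$ and $c_z$ for $z\in K\times[n]$. Put
\[
\dn d_z=\{d_{z'}:z'\le z\},\qquad
\dn c_z=\dn\kappa(z)\cup\{c_{z'},d_{z'}:z'\le z\},
\]
and extend the relation to words by (i).

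These sets are closed downward, so the relation is transitive. They satisfy (ii), since they add only single new letters to a set of old words satisfying (ii). Each of them is a poset. The isomorphism in Step 1 then gives antisymmetry for all words.

For $z=(k,i)$, send $c_z$ and $d_z$ to $\sigma(i)$. Send an inequality between new letters to the corresponding arrow $\sigma(i'\le i)$. For an old word $v$, send $v\le c_z$ to $\varphi(v\le\kappa(z))$. Because $\varphi\kappa=\sigma\circ\mathrm{pr}_2$, this is a functor on each $\dn s$. Extend it by
\[
\varphi(v_1\cdots v_r\le s_1\cdots s_r)=\varphi(v_1\le s_1)\otimes\dots\otimes\varphi(v_r\le s_r).
\]
This is well defined by uniqueness of the factorization. It preserves products by construction, and it preserves composition by interchange in $\cM$. We have produced a new stage containing the old one.

Start from the empty stage, enlarge it countably many times, and let $\varphi:P\to\cM$ be the union.

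\medskip\noindent\emph{Step 3: localization.}
Let $W_0$ consist of the inequalities that $\varphi$ sends to identities. For $\sigma:[n]\to\cM$, let $\Lambda_\sigma$ be the poset of lifts of $\sigma$ to $P$, ordered by pointwise inequalities in $W_0$.

A finite subposet $K\subset\Lambda_\sigma$ lies in some stage and determines one of the triples in Step 2. The new letters give inequalities of monotone maps $K\to\Lambda_\sigma$, whose values at $k$ are
\[
\kappa(k,-)\ \le\ c_{(k,-)}\ \ge\ d_{(k,-)}\ \le\ d_{(\infty,-)} .
\]
So the inclusion of $K$ is null--homotopic. The case $K=\emptyset$ shows that $\Lambda_\sigma$ is nonempty. Hence $\Lambda_\sigma$ is weakly contractible.

The $n$th term of the classification diagram of $(P,W_0)$ is the disjoint union of the nerves of the $\Lambda_\sigma$. It is therefore equivalent, via $\varphi$, to the set of functors $[n]\to\cM$. That set is the $n$th term for $\cM$ with only the identities marked. By (R3), $\varphi$ induces an equivalence $P[W_0^{-1}]\simeq\cM$.

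Finally, the class $W'=\varphi^{-1}W$ contains $W_0$ and is closed under composition and products. Every arrow of $W$ lifts to $W'$. So $\varphi$ induces an equivalence $P[W'^{-1}]\simeq\cM[W^{-1}]$. It is an equivalence of nonunital monoidal $\infty$--categories, because $\varphi$ strictly preserves products.
\end{proof}

\section{Further questions}

Corollary \ref{cor:main} classifies the monoidal $\infty$--groupoids that come from monoidal posets. We have not classified the monoidal $\infty$--categories with noninvertible arrows that do. Contractibility of the endomorphism space of the unit is not enough, as the cartesian product of spaces shows. On the other hand, by Theorem \ref{thm:unit} every monoidal $\infty$--category becomes such a localization once a disjoint new unit is adjoined. Do the identities in Lemma \ref{lem:slide}, with suitable higher analogues, account for all the obstructions?

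Theorem \ref{thm:main} concerns individual $\infty$--categories. It is natural to ask whether it extends to an equivalence of homotopy theories, between categories enriched over posets and $\infty$--categories whose core is a $1$--type.

For $k\ge2$, Theorem \ref{thm:obs} determines the group completions of $k$--fold monoidal posets, but not their realizations before group completion. Describing those would call for a version of Section 4 that carries the remaining $k-1$ products through the enrichment, in the manner of \cite{Fo}.

\end{document}
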